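# On the images of harmonic embeddings of the complex plane into Cartan–Hadamard surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $M$ be a Cartan–Hadamard surface of curvature at most $-1$. We prove that a subset of $M$ is the image of a harmonic embedding of the complex plane if and only if it is the interior of the convex hull of a closed set of at least three ideal points. We also prove that the $\partial$-energy metric of every such embedding is complete, and that the image is an ideal polygon exactly when the Hopf differential is a polynomial.

## 1 - Introduction

**1.1 - Background.** Schoen [19] conjectured that no harmonic diffeomorphism maps $\mathbb C$ onto the hyperbolic plane $\mathbb H^2$. This raised the more general problem of determining which domains of $\mathbb H^2$ are images of harmonic embeddings of $\mathbb C$.

Most work on this problem concerns embeddings which are *complete*, in the sense recalled below. Wan and Au [24] parametrised these by their Hopf differentials. Their images are convex hulls of ideal sets, by the work of Choi and Treibergs [3]. That work also realises every such hull as a harmonic image, but of a surface which may be either the plane or the disk. Han, Tam, Treibergs and Wan [10] showed that, among complete embeddings, those whose image is an ideal polygon are those whose Hopf differential is a polynomial. Several transcendental families were studied in [1], and maps of polynomial growth into targets of variable curvature in [14].

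Completeness is not a consequence of the differential equation: Li [15] constructed incomplete harmonic maps from $\mathbb C$ to $\mathbb H^2$ with non-negative Jacobian and $\partial f\neq0$. Tamburelli [23] records as unknown whether a harmonic diffeomorphism from $\mathbb C$ onto an ideal polygon can have a non-polynomial Hopf differential. In the other direction, Collin and Rosenberg [5] disproved Schoen's conjecture, and Gálvez and Rosenberg [7] showed that every Cartan–Hadamard surface of curvature at most $-1$ is the image of $\mathbb C$ under a harmonic diffeomorphism.

Here we solve the image problem for all of these surfaces, with no hypothesis on the embedding and no lower bound on the curvature. In particular, we answer Tamburelli's question in the negative.

**1.2 - Main results.** All surfaces are smooth and oriented. A **harmonic embedding** of a Riemann surface into a Riemannian surface $(M,g)$ is an orientation-preserving harmonic diffeomorphism onto an open subset. Up to orientation, every injective harmonic map is of this type, by the Lewy–Heinz theorem (see [16]). In a conformal coordinate $z$, let $\lambda:=|\partial f|$ and $\mu:=|\bar\partial f|$, normalised so that the singular values of $df$ are $\lambda\pm\mu$. Then
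$$f^*g=q\,dz^2+(\lambda^2+\mu^2)|dz|^2+\bar q\,d\bar z^2,\qquad |q|=\lambda\mu.\tag{A}$$
The holomorphic form $q\,dz^2$ is the **Hopf differential** of $f$, and $\sigma:=\lambda^2|dz|^2$ is its **$\partial$-energy metric**. We call $f$ **complete** if $\sigma$ is complete.

Let $M$ be a Cartan–Hadamard surface of curvature $K\leq-1$, and let $X\subseteq\partial_\infty M$ be a closed set with at least three points. The interior of its convex hull is obtained by removing from $M$ the closed half-plane subtended by each complementary arc of $X$. As in [6], we call such a set a **straight convex domain**. Equivalently, it is a non-empty convex open set whose boundary is a (possibly empty) union of complete geodesics. When $X$ has $n<\infty$ points, it is an **ideal $n$-gon**.

**Theorem 1.2.1**

*Let $M$ be a Cartan–Hadamard surface with $K\leq-1$.*

*(1) Every straight convex domain in $M$ is the image of a harmonic embedding of $\mathbb C$.*

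*(2) Every harmonic embedding $f:\mathbb C\to M$ is complete, and its image is a straight convex domain.*

*(3) This image is an ideal $n$-gon if and only if the Hopf differential of $f$ is a polynomial of degree $n-2$.*

Completeness follows from a removable singularity theorem. Let $\mathbb D$ be the unit disk and let $\mathbb D^*:=\mathbb D\setminus\{0\}$.

**Theorem 1.2.2**

*Let $N$ be a complete surface with $K\leq0$, and let $f:\mathbb D^*\to N$ be a harmonic embedding. Then either $f$ extends smoothly across $0$, or $\sigma$ is complete at $0$. If $K$ is integrable over the image of $f$, then the Hopf differential is meromorphic at $0$.*

For example, every harmonic diffeomorphism from a finitely punctured compact Riemann surface onto the interior of a crowned hyperbolic surface (see [8]) has meromorphic Hopf differential.

By [24], every non-constant entire function is the Hopf differential of a complete harmonic embedding of $\mathbb C$ into $\mathbb H^2$, which is unique up to isometry among complete ones. Theorem 1.2.1 therefore gives a classification.

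**Corollary 1.2.3**

*The Hopf differential is a bijection from the set of all harmonic embeddings of $\mathbb C$ into $\mathbb H^2$, modulo orientation-preserving isometries of $\mathbb H^2$, onto the set of non-constant entire functions.*

The main tool is a distortion estimate, Theorem 2.2.2, which controls the second derivatives of a harmonic embedding at a point by its first derivatives at the same point. Sections 2.3 to 2.5 apply it to a given embedding. Sections 2.6 and 2.7 construct embeddings with prescribed image.

## 2 - Harmonic embeddings

**2.1 - A compactness theorem.** Until Section 2.5, $M$ is any Cartan–Hadamard surface, so that only $K\leq0$ is assumed. We denote its distance by $d$, Euclidean disks by $D(z,r)$, and positive constants by $C$. We use the following standard facts.

(i) If $f$ and $f'$ are harmonic maps into $M$, then $d(f,f')$ is subharmonic [20]. So is the composition of $f$ with any convex function.

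(ii) For every $p\in M$, $|df|(z)\leq Cr^{-1}\sup_{D(z,r)}d(f,p)$ [2]. Locally bounded families of harmonic maps into $M$ are thus precompact in $C^\infty_{\rm loc}$.

(iii) An orientation-preserving homeomorphism from the boundary of a Jordan domain onto the boundary of a compact convex geodesic polygon in $M$ extends to a homeomorphism of the closures which is a harmonic embedding in the interior [12].

(iv) A harmonic local diffeomorphism with Jacobian $J=\lambda^2-\mu^2>0$ satisfies Bochner's formula
$$\Delta\log\lambda=|K\circ f|\,J.\tag{B}$$

For a harmonic embedding $f$ of a plane domain, let $\Gamma:=df^{-1}\nabla df$. Its components are the Christoffel symbols of $f^*g$. Since $|\nabla df|\leq2\lambda|\Gamma|$ and $\partial_i\log J=\Gamma^k_{ik}$,
$$|\nabla\log\lambda|+|\nabla\log J|\leq C|\Gamma|.\tag{C}$$
Replacing $f(z)$ by $f(rz)$ multiplies both $\lambda$ and $|\Gamma|$ by $r$.

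Harmonicity means that $\Gamma(\partial_z,\partial_{\bar z})=0$. Write $\Gamma(\partial_z,\partial_z)=\alpha\partial_z+\beta\partial_{\bar z}$. Computing the curvature $R(\partial_{\bar z},\partial_z)\partial_z$ of $f^*g$ gives
$$\alpha_{\bar z}+|\beta|^2=-\tfrac12(K\circ f)(\lambda^2+\mu^2),\qquad \beta_{\bar z}+\bar\alpha\beta=(K\circ f)\,q.\tag{D}$$

The first lemma extends a classical estimate for univalent harmonic maps of the plane [4]. We prove it by Zalcman's rescaling method [25]. Since $df$ may be nearly degenerate, the two directions of the target must be rescaled by different factors.

**Lemma 2.1.1**

*For every closed ball $B\subseteq M$ there exists $C$ such that, if $f:D(z,r)\to B$ is a harmonic embedding with $\lambda\leq1/r$, then $|\Gamma|(z)\leq C/r$.*

**Proof:** We may take $z=0$ and $r=1$. Assume that there is a sequence $(f_n)$ of such maps with $|\Gamma_n|(0)\to\infty$. Let $z_n$ maximise $(\frac12-|z|)|\Gamma_n|(z)$ over $|z|\leq\frac12$, and let $\epsilon_n:=1/|\Gamma_n|(z_n)$, which tends to $0$. Replace $f_n$ by $z\mapsto f_n(z_n+\epsilon_ne^{i\theta_n}z)$, with $\theta_n$ chosen so that $df_n(0)\partial_x$ and $df_n(0)\partial_y$ are orthogonal. On disks which exhaust $\mathbb C$, we then have
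$$|\Gamma_n|\leq2,\qquad|\Gamma_n|(0)=1,\qquad\lambda_n\leq\epsilon_n.$$
By (D), the functions $\alpha_n$ and $\beta_n$ are bounded together with their $\bar z$-derivatives. They are therefore locally uniformly Hölder, and a subsequence of $(\Gamma_n)$ converges locally uniformly to a trace-free $\Gamma$ with $|\Gamma|(0)=1$.

Let $(s,t)$ be Fermi coordinates, centred at $f_n(0)$, about the geodesic tangent to $df_n(0)\partial_x$. They form a global chart of $M$, in which $g=E^2ds^2+dt^2$ with $E(s,0)=1$ and $E_t(s,0)=0$. We have
$$\operatorname{Hess}s=-\frac{E_s}{E}ds^2-2\frac{E_t}{E}ds\,dt,\qquad\operatorname{Hess}t=EE_t\,ds^2.$$
Such charts centred in $B$ form a compact family. Over $B$, and uniformly in $n$, it follows that
$$|\operatorname{Hess}s(v,v)|\leq C|ds(v)||v|,\qquad|\operatorname{Hess}t(v,v)|\leq C|t||v|^2.$$
Choose constants $a_n$ and $b_n$ so that the injective map $F_n:=(a_ns\circ f_n,\,b_nt\circ f_n)$ satisfies $dF_n(0)=\mathrm{Id}$. Applying the chain rule to each component gives
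$$|\partial^2F_n-dF_n\circ\Gamma_n|\leq C\epsilon_n|dF_n|+C\epsilon_n^2|F_n|.$$
Gronwall's inequality along rays bounds $(F_n)$ in $C^2_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$, and hence, by the same inequality, in $C^2_{\rm loc}$. Its limit $F:\mathbb C\to\mathbb C$ satisfies $\partial^2F=dF\circ\Gamma$ and $dF(0)=\mathrm{Id}$.

Thus $F$ is harmonic. Its Jacobian solves a linear differential equation along rays, and so is everywhere positive. A local diffeomorphism which is a locally uniform limit of injective maps is injective, so $F$ is injective. Write $F=h+\bar k$ with $h$ and $k$ entire. Since $|k'|<|h'|$, the ratio $k'/h'$ is constant, and $F$ is the composition of $h$ with an invertible real affine map. Hence $h$ is injective, and so affine. This gives $\Gamma=0$, contradicting $|\Gamma|(0)=1$. $\square$

We obtain an analogue of Labourie's compactness theorem for surfaces of constant extrinsic curvature [13], with maps into geodesics playing the part of tubes.

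**Theorem 2.1.2**

*Let $f:U\to M$ be a locally uniform limit of harmonic embeddings of domains exhausting a plane domain $U$. Then $f$ is a harmonic embedding, or $f$ is constant, or $df$ has rank one everywhere and $f(U)$ lies in a geodesic.*

**Proof:** The convergence is smooth by (ii), so $(\Gamma_n)$ is locally bounded by Lemma 2.1.1. By (C), each of $\lambda$ and $J$ is, in the limit, either everywhere positive or identically zero.

If $J>0$, then $f$ is a local diffeomorphism and a limit of injective maps, and so is an embedding. If $\lambda=0$, then $f$ is constant. Otherwise $df$ has rank one everywhere. Passing to the limit in $\nabla df_n=df_n\circ\Gamma_n$ shows that $\nabla df$ takes values in the image of $df$. Curves transverse to $\ker df$ are therefore sent to geodesics, and we conclude by the constant rank theorem and the connectedness of $U$. $\square$

**2.2 - The distortion estimate.** Lemma 2.1.1 requires control of $f$ over a whole disk. To remove this requirement, we show that $\lambda$ cannot be much smaller at a point than it is nearby. This rests on a fact of potential theory.

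**Lemma 2.2.1**

*There exist absolute constants $\delta\in\,]0,1[$ and $C$ with the following property. Let $U\subseteq\mathbb D$ be a simply connected domain containing $0$, with $\operatorname{dist}(0,\partial U)\leq\delta$. Let $u\geq0$ be continuous on $\overline U$, smooth on $U$, and zero on $\partial U\cap\mathbb D$. If*
$$\Delta u\geq-A,\qquad|\nabla u|\leq A/\operatorname{dist}(\cdot,\partial U),$$
*then $u(0)\leq CA$.*

**Proof:** Let $\varphi:\mathbb D\to U$ be a Riemann map with $\varphi(0)=0$, and let $v:=u\circ\varphi$. Koebe's one-quarter and growth theorems give
$$|\nabla v|(\zeta)\leq\frac{4A}{1-|\zeta|},\qquad|\varphi(\zeta)|\leq\frac{4\delta}{(1-|\zeta|)^2}.$$
In particular, $v(\zeta)\leq u(0)-4A\log(1-|\zeta|)$.

Let $G(\zeta):=-\log|\zeta|$ and $Z:=\{|\varphi|\geq1/4\}$, and take $\delta\leq1/64$. On $Z$ we have $G\leq2(1-|\zeta|)\leq8\sqrt\delta$, so that
$$G|\nabla v|\leq8A,\qquad Gv\leq8\sqrt\delta\,u(0)+8A.\tag{E}$$
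Fix a smooth function $0\leq\chi\leq1$, equal to $1$ on $D(0,1/4)$ and supported in $D(0,1/2)$. Then $W:=(\chi u)\circ\varphi$ tends to zero at $\partial\mathbb D$, and
$$-\Delta W\leq\Psi:=A|\varphi'|^2+C\mathbf 1_Z\big(|\nabla v||\varphi'|+v|\varphi'|^2\big).$$
Green's formula on $D(0,r)$, with $r\to1$, yields $2\pi u(0)\leq\int_{\mathbb D}G\Psi$.

Since $U\subseteq\mathbb D$, we have $\int|\varphi'|^2\leq\pi$ and $\int|\varphi'|\leq\pi$. By Schwarz's lemma, $\int G|\varphi'|^2\leq-\int_U\log|z|\leq\pi/2$. Together with (E), these bounds give
$$u(0)\leq CA+C\sqrt\delta\,u(0),$$
with $C$ absolute. It remains to choose $\delta$ so that $C\sqrt\delta\leq1/2$. $\square$

**Theorem 2.2.2**

*For every compact $Q\subseteq M$ there exists $C$ such that, if $f:D(z,R)\to M$ is a harmonic embedding with $f(z)\in Q$, then*
$$|\Gamma|(z)\leq C\Big(\lambda(z)+\frac1R\Big).$$

**Proof:** We may take $z=0$ and, after halving $R$, assume that $f$ is defined near the closed disk. Choose $o\in M$ and $\rho>0$ so that the smooth concave function $\eta:=1-d(o,\cdot)^2/\rho^2$ is at least $3/4$ on $Q$. Define
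$$\Lambda:=\lambda/(\eta\circ f)$$
where $\eta\circ f>0$, and $\Lambda:=\infty$ elsewhere. This is a continuous function with values in $]0,\infty]$, and $\Lambda\geq\lambda$.

The function $-\log\eta$ is convex on $\{\eta>0\}$, with gradient at most $C/\eta$ and Hessian at most $C/\eta^2$. By (B) and (C), wherever $\Lambda$ is finite,
$$0\leq\Delta\log\Lambda\leq C\Lambda^2,\qquad|\nabla\log\Lambda|\leq C(|\Gamma|+\Lambda).\tag{F}$$
By Lemma 2.1.1, it follows that
$$\Lambda\leq1/r\ \text{ on }D(z',r)\quad\Longrightarrow\quad|\Gamma|(z')+|\nabla\log\Lambda|(z')\leq C/r.\tag{G}$$

Let $m(s):=\max_{|z|\leq s}\Lambda$, and let $\delta$ be as in Lemma 2.2.1. If $m(\delta R)\leq1/R$, then (G) gives $|\Gamma|(0)\leq C/(\delta R)$, as required. Otherwise $sm(s)=\delta$ for some $s<\delta R$. The assertion is invariant under rescaling of the domain, so we may assume that $s=\delta$. Then $m(\delta)=1$ and $R>1$. By (G), $|\Gamma|(0)\leq C/\delta$. Since $\lambda(0)\geq\frac34\Lambda(0)$, it now suffices to bound $\Lambda(0)$ from below.

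Assume that $\Lambda(0)<1$, and let $U$ be the component of $\{\Lambda<1\}\cap\mathbb D$ containing $0$. Then $\operatorname{dist}(0,\partial U)\leq\delta$. Consider the interior of a Jordan curve in $U$. The maximum principle for $d(o,f)^2$ shows that $\Lambda$ is finite there, and the maximum principle for $\log\Lambda$ then shows that $\Lambda<1$ there. Hence $U$ is simply connected.

The function $u:=-\log\Lambda$ is non-negative and continuous on $\overline U$, and vanishes on $\partial U\cap\mathbb D$. By (F), $\Delta u\geq-C$. By (G), applied with $r=\operatorname{dist}(z',\partial U)\leq1$, we have $|\nabla u|\leq C/\operatorname{dist}(\cdot,\partial U)$. Lemma 2.2.1 now gives $u(0)\leq C$. $\square$

**2.3 - Isolated singularities.** We prove Theorem 1.2.2 in two steps. Throughout this section, $f:\mathbb D^*\to N$ is as in its statement and $M$ is the universal cover of $N$. In the first step we trap the end between short loops by the maximum principle, as is done for surfaces in $\mathbb H^3$ in [21].

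**Proposition 2.3.1**

*If $\sigma$ is not complete at $0$, then $f$ extends smoothly across $0$.*

**Proof:** We compute $\lambda$ in the cylindrical coordinate $\zeta$, where $z=e^{i\zeta}$. On each disk of radius $1$ in the upper half-plane, $f$ lifts to a harmonic embedding into $M$. Every compact $Q\subseteq N$ lies in the projection of a compact subset of $M$. By Theorem 2.2.2 and (C),
$$|\nabla\log\lambda|\leq C_Q(\lambda+1)\tag{H}$$
wherever $\operatorname{Im}\zeta\geq1$ and $f\in Q$.

Take a path of finite $\sigma$-length tending to the puncture. Its image has finite length, and so converges to some $p\in N$. Since the path has infinite length in the coordinate $\zeta$, it contains points $\zeta_n$ with $\operatorname{Im}\zeta_n\to\infty$ and $\lambda(\zeta_n)\to0$.

Let $Q$ be the closed unit ball about $p$, and let $c_n$ be the horizontal circle through $\zeta_n$. Follow $c_n$ from $\zeta_n$. As long as $\lambda\leq1$ and $f\in Q$, (H) gives $\lambda\leq e^{4\pi C_Q}\lambda(\zeta_n)$. For large $n$ these two conditions therefore persist along the whole of $c_n$, and the length of $f(c_n)$ tends to zero.

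The loops $f(c_n)$ are thus eventually contractible, and $f$ lifts to $\tilde f:\mathbb D^*\to M$. Along the path, $\tilde f$ converges to some $\tilde p$, and so do the loops $\tilde f(c_n)$. The maximum principle for $d(\tilde f,\tilde p)$ on the annuli between these loops shows that $\tilde f$ tends to $\tilde p$ at the puncture.

Let $f'$ be the harmonic map on $D(0,1/2)$ with the same boundary values as $\tilde f$. The function $d(\tilde f,f')$ is bounded and subharmonic on the punctured disk and vanishes on the outer circle. It is therefore zero. $\square$

**Proposition 2.3.2**

*If $K$ is integrable over the image of $f$, then the Hopf differential is meromorphic at $0$.*

**Proof:** By Proposition 2.3.1, we may assume that $\sigma$ is complete at the puncture. We follow the classical argument of Huber [11] and Osserman [18]. Change coordinates so that the domain is $\{|z|>1/2\}$ and the puncture is at infinity. By (B), the measure $\nu:=\frac1{2\pi}\Delta\log\lambda\,dx\,dy$ on $\{|z|>1\}$ has finite mass $m$. Its potential satisfies
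$$\omega(z):=\int\log|1-z/t|\,d\nu(t)\leq m\log(1+|z|).$$
On $\{|z|>1\}$, the harmonic function $\log\lambda-\omega$ has the form $c\log|z|+\operatorname{Re}H$ with $H$ holomorphic. Thus $\lambda\leq|z^ke^H|$ near infinity for some integer $k$.

Lemma 9.6 of [18] states that a nowhere vanishing holomorphic function $G$ near infinity has at most a pole there if $|G||dz|$ gives infinite length to every path tending to infinity. It applies to $z^ke^H$, so $\lambda$ has polynomial growth. So does $q$, since $|q|\leq\lambda^2$. $\square$

**2.4 - The boundary of the image.** Let $f:\mathbb C\to M$ be a harmonic embedding with image $\Omega$. We apply Theorem 2.1.2 about a diverging sequence of points and show that the limit degenerates to a geodesic. Labourie's theorem is used in the same way in [21].

**Proposition 2.4.1**

*The embedding $f$ is complete, $\Omega$ is convex, and $\partial\Omega$ is a union of complete geodesics.*

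**Proof:** If $f$ extended across infinity, then $d(f,f(0))$ would be a bounded subharmonic function on $\mathbb C$, and so constant. Completeness thus follows from Proposition 2.3.1.

Call a unit vector $v\in TM$ a **limit direction** if it is the limit of $df(z_n)e_n/\lambda(z_n)$ for some $z_n\to\infty$ and some bounded sequence of vectors $(e_n)$. Since $f$ is a homeomorphism onto $\Omega$, every limit direction is based in $\partial\Omega$. Since the norm of $df$ lies between $\lambda$ and $2\lambda$, every point of $\partial\Omega$ carries one.

Let $Q\subseteq M$ be compact, let $v$ be a limit direction based in $Q$, and let $\gamma$ be the geodesic with $\gamma'(0)=v$. We claim that $\gamma'(t)$ is a limit direction for all $|t|<r$, where $r>0$ depends only on $Q$.

Set $f_n(z):=f(z_n+z/\lambda(z_n))$, so that $\lambda_n(0)=1$. By (C) and Theorem 2.2.2 with $R\to\infty$, we have $|\nabla(1/\lambda_n)|\leq C$ wherever $f_n$ lies within distance $2$ of $Q$. Integrating along rays, we find $r=r(Q)$ such that $1/2\leq\lambda_n\leq2$ on $D(0,r)$ for large $n$. A subsequence of $(f_n)$ converges on this disk to a non-constant map $f_\infty$.

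The disks $D(z_n,r/\lambda(z_n))$ have bounded $\sigma$-diameter. By completeness, they leave every compact subset of $\mathbb C$. The image of $f_\infty$ therefore lies in $\partial\Omega$, which has empty interior. By Theorem 2.1.2, this image lies in a geodesic, which must be $\gamma$, since $v$ is in the image of $df_\infty(0)$.

Write $f_\infty=\gamma\circ h$. Then $h(0)=0$ and $|\nabla h|=2\lambda_\infty\geq1$. Following the gradient line through $0$, we see that $h$ takes every value $t\in\,]-r,r[$. If $h(z)=t$, then the points $z_n+z/\lambda(z_n)$ exhibit $\gamma'(t)$ as a limit direction. This proves the claim.

Iterating the claim along compact segments of $\gamma$ shows that the whole of $\gamma$ lies in $\partial\Omega$. Thus $\partial\Omega$ is a union of complete geodesics. Being connected, $\Omega$ lies on one side of each of them. The interior of the intersection of the corresponding closed half-planes is convex, contains $\Omega$ and does not meet $\partial\Omega$. It is therefore equal to $\Omega$. $\square$

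**2.5 - Polynomial Hopf differentials.** From now on, $K\leq-1$. By Gauss–Bonnet, the integral of $|K|$ over an ideal $n$-gon is $(n-2)\pi$. Over any other straight convex domain it is infinite, since such a domain contains ideal $n$-gons for all $n$.

Let $w:=\log(\lambda/\mu)=\log(\lambda^2/|q|)>0$. A **natural coordinate** is a coordinate $\zeta=x+iy$ in which the Hopf differential is $d\zeta^2$. In such a coordinate, (A) and (B) give
$$|f_x|=2\cosh(w/2),\qquad|f_y|=2\sinh(w/2),\qquad\Delta w\geq4\sinh w.\tag{I}$$
The next estimates are well known (see [9] and [17]). We include the proof to show that no lower bound on $K$ is needed.

**Lemma 2.5.1**

*Let $f:D(0,r)\to M$ be harmonic with $J>0$. Then $\lambda(0)^2\leq4/r^2+\sup|q|$. If $q=1$ and $r\geq2$, then $w(0)\leq Ce^{-r}$.*

**Proof:** For the first assertion we may assume that $f$ is defined near the closed disk. Let $\rho:=2r/(r^2-|z|^2)$, so that $\Delta\log\rho=\rho^2$. At a maximum of $\lambda/\rho$, (B) gives $J\leq\rho^2$, and so $\lambda^2=J+\mu^2\leq\rho^2+|q|$. Since $\rho\geq\rho(0)=2/r$, the assertion follows.

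If $q=1$, this gives $w\leq\log5$ on $D(0,r-1)$. Since $\Delta w\geq4w$, the second assertion follows by comparison with a multiple of $\cosh2x+\cosh2y$ on that disk. $\square$

Let $\ell(r)$ denote the mean of $\log\lambda$ over the circle $|z|=r$. By (B), it is a convex function of $\log r$, and
$$2\pi r\ell'(r)=\int_{f(D(0,r))}|K|.\tag{J}$$

**Proposition 2.5.2**

*The image of a harmonic embedding $f:\mathbb C\to M$ is an ideal $n$-gon if and only if $q$ is a polynomial of degree $n-2$.*

**Proof:** Lemma 2.5.1 with $r\to\infty$ shows that $q$ is not identically zero. Suppose that it is a polynomial of degree $k$. The metric $|q||dz|^2$ is complete, so Lemma 2.5.1, applied in natural coordinates, shows that $w$ tends to zero at infinity. Thus $\ell(r)=\frac k2\log r+O(1)$. By (J), the integral of $|K|$ over the image is $k\pi$. The image is a straight convex domain by Proposition 2.4.1, and so is an ideal $(k+2)$-gon.

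Conversely, if the image is an ideal polygon, then $q$ is a polynomial by Proposition 2.3.2. $\square$

For the construction we need the behaviour of $f$ near a side of the polygon. When $M=\mathbb H^2$, this is described in [10].

**Proposition 2.5.3**

*Let $f$ be a harmonic embedding of $\mathbb C$ onto an ideal polygon $P$, and let $e$ be a side of $P$. There is a closed half-plane $\{y\geq0\}$, properly embedded in $\mathbb C$ by a natural coordinate, and a unit-speed parametrisation $\gamma$ of $e$, such that*
$$d\big(f(x+iy),\gamma(2x)\big)\leq Ce^{-(|x|+y)/2}.$$

**Proof:** Let $P$ have $n$ sides. Since $q$ is a polynomial of degree $n-2$, there are $n$ disjoint, properly embedded half-planes of this form containing no zeros of $q$ (see [22]). The metric $|q||dz|^2$ is CAT(0), so straight segments in them are minimising. The distance from $\zeta=x+iy$ to the zeros is thus at least $|\zeta|-C$, and $w\leq Ce^{-|\zeta|}$ by Lemma 2.5.1.

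By (I), $|f_y|\leq Ce^{-(|x|+y)/2}$. As $t\to\infty$, the maps $f(\zeta+it)$ therefore converge uniformly, and hence locally smoothly, to a harmonic map depending only on $x$. By (I), this limit is $\gamma(2x)$ for some unit-speed geodesic $\gamma$. This geodesic lies in $\partial P$, and so is a side. Integrating $|f_y|$ gives the stated estimate.

It remains to see that every side occurs. Extend $f$ to $\{0<y\leq\infty\}$ by $x+i\infty\mapsto\gamma(2x)$. This is a continuous injection into the surface with boundary $P\cup\partial P$, and it preserves both interior and boundary. By invariance of domain, its image is a neighbourhood of $\gamma$ there. Since $f$ is injective, the $n$ disjoint half-planes yield $n$ distinct sides. $\square$

**2.6 - Ideal triangles.**

**Proposition 2.6.1**

*Every ideal triangle $T\subseteq M$ is the image of a harmonic embedding of $\mathbb C$.*

**Proof:** Fix $o\in T$. For large $j$, let $T_j\subseteq T$ be the compact triangle whose vertices $p_1,p_2,p_3$ lie at distance $j$ along the rays from $o$ to the vertices of $T$. Define $a_1,a_2,a_3$ by $d(p_k,p_l)=2(a_k+a_l)$. Each side has length $2j+O(1)$, so each $a_k$ tends to infinity with $j$.

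The vertical rays of $z\,dz^2$ issuing from $0$ divide $\mathbb C$ into three sectors. Each is identified with $\{\operatorname{Re}\zeta_k\geq0\}$ by a natural coordinate $\zeta_k$, and we label them in the same cyclic order as the vertices. Let $S_j$ be the complement of the three half-planes $\{\operatorname{Re}\zeta_k\geq a_k\}$. It is bounded by three vertical lines $L_k$, and its three ends are half-strips of widths $a_k+a_l$. Conformally, it is a disk with three marked boundary points. The domains $S_j$ exhaust $\mathbb C$.

*Step 1: there is a harmonic embedding $F:S_j\to T_j$ with boundary value $p_k$ on $L_k$.* Identify $S_j$ with the disk. Choose orientation-preserving homeomorphisms of the circle onto $\partial T_j$ which converge to $p_k$ locally uniformly on each $L_k$, and extend them by (iii). By (i), the distance between two of these extensions is at most the Poisson integral of its boundary values. They therefore converge, locally uniformly on the closed disk minus the three marked points, to a map $F$ with the required boundary values. The image of $F$ does not lie in a geodesic, so $F$ is an embedding by Theorem 2.1.2.

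*Step 2: the Hopf differential of $F$ is $z\,dz^2$.* We work in the natural coordinates of $z\,dz^2$. On the strip $\{0<\operatorname{Re}\zeta_k<a_k\}$, the function $d(F,p_k)$ is bounded and subharmonic and vanishes on $L_k$. It is thus at most $C\operatorname{dist}(\cdot,L_k)$. By (ii), $dF$ is bounded outside a neighbourhood of $z=0$. The harmonic map equation then bounds $\Delta F$ in a global chart of $M$. Hence $F$ satisfies uniform $C^{1,1/2}$ estimates there, up to the lines $L_k$. As $F$ is constant on these lines, its Hopf differential is real along them.

Consider the end $\{0<x<a_k+a_l,\ y>0\}$. Let $\gamma$ parametrise the side $[p_k,p_l]$ by arc length, so that $F=\gamma(2x)$ on both vertical edges. The bounded subharmonic function $d(F,\gamma(2x))$ vanishes on these edges, and so tends to zero as $y\to\infty$. By the uniform estimates, $F$ approaches $\gamma(2x)$ in $C^1$. Its Hopf differential is therefore $(1+o(1))d\zeta^2$ in this end.

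By reflection, $(q-z)dz^2$ extends holomorphically to the double of $S_j$, which is a thrice-punctured sphere. It has at most a simple pole at each puncture. A non-zero meromorphic quadratic differential on the sphere has at least four poles, counted with multiplicity, so $q=z$.

*Step 3: the limit.* Denote the map just constructed by $F_j$. By Lemma 2.5.1, the functions $\lambda_j$ are locally uniformly bounded. Also $\lambda_j^2\geq|z|$. Thus $\ell_j(1)\leq C$ and $\ell_j(r)\geq\frac12\log r$. By convexity, there is a fixed $r$ such that $r\ell_j'(r)\geq1/4$ for all large $j$.

By (J), the integral of $|K|$ over $F_j(D(0,r))\subseteq T$ is at least $\pi/2$. Since $K$ is integrable over $T$, these sets all meet a fixed compact set. Hence $(F_j)$ is locally bounded, and a subsequence converges to a harmonic map $f:\mathbb C\to\overline T$ with Hopf differential $z\,dz^2$.

This map is not constant. Nor does it have rank one at $0$, for there we would have $|q|=\lambda^2>0$. By Theorem 2.1.2, it is an embedding. By Proposition 2.4.1, its image is a straight convex domain contained in $T$, and so equals $T$. $\square$

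**2.7 - Gluing.** As in [5] and [7], we reach a general domain by enlarging ideal polygons while hardly changing the map on a large disk. Those papers use minimal graphs, which impose conditions on the polygons. We need arbitrary polygons, and so glue the harmonic maps directly.

We use a quantitative form of (i). Let $F$ be harmonic, let $f$ be a harmonic embedding, and let $u:=d(F,f)$. Wherever $u>0$,
$$\Delta u\geq(\lambda_f-\mu_f)^2\tanh(u/2).\tag{K}$$
Indeed, consider a geodesic segment of length $u$ whose endpoints move with normal velocities $a$ and $b$. Since $K\leq-1$, the second variation of its length is at least
$$\frac{(a^2+b^2)\cosh u-2ab}{\sinh u}\geq(a^2+b^2)\tanh(u/2).$$
Summing over $\partial_x$ and $\partial_y$ gives (K).

**Proposition 2.7.1**

*Let $f_1$ and $f_2$ be harmonic embeddings of $\mathbb C$ onto ideal polygons $P_1$ and $P_2$ lying on opposite sides of a common side $e$. Then $f_1$ is a locally uniform limit of harmonic embeddings of $\mathbb C$ onto $P:=P_1\cup e\cup P_2$.*

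**Proof:** *Step 1: the surface.* Apply Proposition 2.5.3 to both maps. They induce opposite orientations on $e$. After a half-turn and a real translation of the second coordinate, we have half-planes $\{y_1\geq0\}$ and $\{y_2\leq0\}$ in the two domains, and one parametrisation $\gamma$ of $e$, such that
$$d\big(f_k(x+iy_k),\gamma(2x)\big)\leq Ce^{-(|x|+|y_k|)/2}.\tag{L}$$
For large $L$, let $\Sigma_1:=\mathbb C\setminus\{y_1\geq2L\}$ and $\Sigma_2:=\mathbb C\setminus\{y_2\leq-2L\}$. Glue them along the strip $0<y<2L$, where $y:=y_1=y_2+2L$.

The resulting Riemann surface $\Sigma$ is simply connected. It carries a complete flat metric with finitely many cone points, and so is conformally $\mathbb C$ [11]. Choose a global coordinate $z$ on $\Sigma$ in which the inclusion $\iota_L:\Sigma_1\to\Sigma$ satisfies $\iota_L(0)=0$ and $\iota_L'(0)=1$. As $L\to\infty$, the domains $\Sigma_1$ exhaust $\mathbb C$, so $\iota_L$ tends locally uniformly to the identity by Koebe's distortion theorem.

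*Step 2: Dirichlet problems.* We define a map $\Theta:\Sigma\to P$. On the line $y=L$, let it be $\gamma(2x)$. On the $\Sigma_1$ side of this line, let it be $f_1$, except on $\{L-1\leq y<L\}$. There let it be $f_1(x+i\phi(y))$, where $\phi:[L-1,L[\,\to[L-1,\infty[$ is a homeomorphism. Define it symmetrically on the other side, using $f_2$.

By (L), $\Theta$ is a continuous bijection. It is therefore a homeomorphism, and it preserves orientation. By (L) again, $d(\Theta,f_k)$ is bounded on $\Sigma_k$.

Exhaust $P$ by the interiors of compact convex geodesic polygons contained in it. Their preimages $Y_j$ under $\Theta$ are Jordan domains exhausting $\Sigma$. By (iii), there are harmonic embeddings $F_j:Y_j\to P$ with boundary values $\Theta$.

*Step 3: a comparison function.* The functions $u_k:=d(F_j,f_k)$ are subharmonic on $Y_j\cap\Sigma_k$. By (L), on the strip $|y-L|\leq1$,
$$|u_1-u_2|<2\epsilon/\cosh(x/2),\qquad\epsilon:=Ce^{-L/2}.$$
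Fix a smooth function $\chi$, supported in $]-2,2[$, with $\chi(-1)=1$ and $\chi(1)=-1$. Let $h:=\epsilon\chi(y-L)/\cosh(x/2)$, extended by zero to $\Sigma$. Then $u_1+h>u_2-h$ on $y=L-1$, and the reverse inequality holds on $y=L+1$.

Define $u$ on $Y_j$ to be $\max(u_1+h,u_2-h)$ on the strip $|y-L|\leq1$, to be $u_1+h$ on its $\Sigma_1$ side, and to be $u_2-h$ on its $\Sigma_2$ side. This function is continuous. In the sense of distributions, $\Delta u\geq-\tau$, where $\tau:=|\Delta h|\,dx\,dy$. The measure $\tau$ is independent of $j$, and its mass $m$ satisfies $0<m\leq C\epsilon$.

In the coordinate $z$, let
$$\omega(z):=\frac1{2\pi}\int\log|1-z/t|\,d\tau(t).$$
This function is continuous, and $u+\omega$ is subharmonic. By Step 1, for any given $\rho\geq1$ and all large $L$, the strip $|y-L|\leq2$ lies outside $D(0,2\rho)$. Then
$$u=u_1\ \text{ and }\ |\omega|\leq m\ \text{ on }\overline{D(0,\rho)},\qquad\omega\leq\frac m{2\pi}\log(1+|z|)\ \text{ on }\Sigma.\tag{M}$$

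*Step 4: the maximum principle.* Fix a smooth function $b$ on $\mathbb C$ equal to $\log|z|$ outside $\mathbb D$, and let $V:=u+\omega-mb$. For fixed $L$, the values of $u$ on $\partial Y_j$ are bounded independently of $j$. By (M), $\max_{\partial Y_j}V$ tends to $-\infty$ with $j$, whereas $V(0)\geq-mb(0)$. Moreover, $V$ is subharmonic outside $\overline{\mathbb D}$. For large $j$, it therefore attains its maximum over $\overline{Y_j}$ at some $z_*\in\overline{\mathbb D}$.

If $u_1(z_*)>0$, then $V$ is smooth near $z_*$, and $\Delta u_1(z_*)\leq m\Delta b(z_*)\leq Cm$. The least singular value of $d(f_1\circ\iota_L^{-1})$ is bounded below on $\overline{\mathbb D}$, uniformly for large $L$. By (K), $\tanh(u_1(z_*)/2)\leq Cm$. In either case, $u_1(z_*)\leq Cm$ for large $L$. Thus $V\leq Cm$, that is,
$$u\leq Cm+mb-\omega\quad\text{on }Y_j,\tag{N}$$
with $C$ independent of $j$ and $L$.

*Step 5: the limits.* For fixed large $L$, (N) shows that $(F_j)$ is locally bounded. A subsequence converges to a harmonic map $F^L:\Sigma\to\overline P$. By (M) and (N), $F^L$ converges locally uniformly to $f_1$, in the coordinate $z$, as $L\to\infty$. Exchanging the two indices in Steps 3 and 4 shows that the same maps converge to $f_2$ in the coordinate normalised on $\Sigma_2$.

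For large $L$, the image of $F^L$ therefore does not lie in a geodesic, and $F^L$ is an embedding by Theorem 2.1.2. By Proposition 2.4.1, its image is an ideal polygon spanned by some of the vertices of $P$. There are finitely many such polygons. Each one other than $P$ lies at positive distance from some point of $P_1\cup P_2$, and so is excluded for large $L$ by the two convergence statements. Hence the image is $P$. $\square$

**Proposition 2.7.2**

*Every straight convex domain $\Omega$ is the image of a harmonic embedding of $\mathbb C$.*

**Proof:** For ideal polygons, this follows by induction from Propositions 2.6.1 and 2.7.1. Otherwise, choose a dense sequence of distinct points in the closed set spanning $\Omega$, and let $P_n$ be the ideal polygon spanned by the first $n$ of them. These polygons exhaust $\Omega$, and $P_{n+1}$ is obtained by attaching an ideal triangle to a side of $P_n$. Choose non-empty compact sets $Q_n\subseteq P_n$ whose union is $\Omega$.

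We construct harmonic embeddings $f_n$ of $\mathbb C$ onto $P_n$ inductively, starting from Proposition 2.6.1. Given $f_n$, choose $R_n\geq R_{n-1}+1$ so that $f_n(D(0,R_n))$ contains $Q_n$. Choose $0<\epsilon_n\leq\epsilon_{n-1}/2$ so that $2\epsilon_n$ is less than the distance from $Q_n$ to $f_n(\partial D(0,R_n))$. By Propositions 2.6.1 and 2.7.1, we may choose $f_{n+1}$ within $\epsilon_n$ of $f_n$ on $\overline{D(0,R_n)}$.

The sequence converges locally uniformly to a map $f:\mathbb C\to\overline\Omega$ which lies within $2\epsilon_n$ of $f_n$ on $\overline{D(0,R_n)}$. By homotopy invariance of the degree, its image contains every $Q_n$, and hence $\Omega$. By Theorem 2.1.2, $f$ is a harmonic embedding. Its image is then open, and so equals $\Omega$. $\square$

**Proof of Theorems 1.2.1 and 1.2.2:** Parts (1), (2) and (3) of Theorem 1.2.1 are Propositions 2.7.2, 2.4.1 and 2.5.2 respectively. Theorem 1.2.2 combines Propositions 2.3.1 and 2.3.2. $\square$

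## 3 - Bibliography

[1] Au T. K. K., Tam L.-F., Wan T. Y. H., Hopf differentials and the images of harmonic maps, *Comm. Anal. Geom.*, **10**, (2002), 515–573

[2] Cheng S.-Y., Liouville theorem for harmonic maps, *Proc. Sympos. Pure Math.*, **36**, (1980), 147–151

[3] Choi H. I., Treibergs A., Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space, *J. Differential Geom.*, **32**, (1990), 775–817

[4] Clunie J., Sheil-Small T., Harmonic univalent functions, *Ann. Acad. Sci. Fenn. Ser. A I Math.*, **9**, (1984), 3–25

[5] Collin P., Rosenberg H., Construction of harmonic diffeomorphisms and minimal graphs, *Ann. of Math.*, **172**, (2010), 1879–1906

[6] Fillastre F., Seppi A., A remark on one-harmonic maps from a Hadamard surface of pinched negative curvature to the hyperbolic plane, arXiv:2106.01187

[7] Gálvez J. A., Rosenberg H., Minimal surfaces and harmonic diffeomorphisms from the complex plane onto a Hadamard surface, arXiv:0807.0997

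[8] Gupta S., Harmonic maps and wild Teichmüller spaces, arXiv:1708.04780

[9] Han Z.-C., Remarks on the geometric behavior of harmonic maps between surfaces, in *Elliptic and parabolic methods in geometry*, A K Peters, (1996), 57–66

[10] Han Z.-C., Tam L.-F., Treibergs A., Wan T., Harmonic maps from the complex plane into surfaces with nonpositive curvature, *Comm. Anal. Geom.*, **3**, (1995), 85–114

[11] Huber A., On subharmonic functions and differential geometry in the large, *Comment. Math. Helv.*, **32**, (1957), 13–72

[12] Jost J., *Harmonic maps between surfaces*, Lecture Notes in Mathematics, **1062**, Springer, (1984)

[13] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[14] Li P., Wang J., Convex hull properties of harmonic maps, *J. Differential Geom.*, **48**, (1998), 497–530

[15] Li Q., On the uniqueness of vortex equations and its geometric applications, *J. Geom. Anal.*, **29**, (2019), 105–120

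[16] Martin G. J., Harmonic degree 1 maps are diffeomorphisms: Lewy's theorem for curved metrics, *Trans. Amer. Math. Soc.*, **368**, (2016), 647–658

[17] Minsky Y. N., Harmonic maps, length, and energy in Teichmüller space, *J. Differential Geom.*, **35**, (1992), 151–217

[18] Osserman R., *A survey of minimal surfaces*, Dover, (1986)

[19] Schoen R., The role of harmonic mappings in rigidity and deformation problems, in *Complex geometry (Osaka, 1990)*, Dekker, (1993), 179–200

[20] Schoen R., Yau S.-T., Compact group actions and the topology of manifolds with nonpositive curvature, *Topology*, **18**, (1979), 361–380

[21] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, arXiv preprint, (2014)

[22] Strebel K., *Quadratic differentials*, Springer, (1984)

[23] Tamburelli A., Polynomial quadratic differentials on the complex plane and light-like polygons in the Einstein Universe, arXiv:1712.03767

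[24] Wan T. Y. H., Au T. K. K., Parabolic constant mean curvature spacelike surfaces, *Proc. Amer. Math. Soc.*, **120**, (1994), 559–564

[25] Zalcman L., A heuristic principle in complex function theory, *Amer. Math. Monthly*, **82**, (1975), 813–817
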